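\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Col}{Col}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Sp}{\mathfrak{Sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Ordinals that cannot be pinned down}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
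We show, relative to large cardinals, that there can be an uncountable ordinal which is not the maximal height of the transitive models of any theory, in any generic extension in which it stays uncountable. This answers a question of Bilinsky and Hayut. The proof rests on an absoluteness theorem for $\Sigma_1$ statements about ranks in prewellorderings. We also prove their conjecture on virtually strong cardinals, and characterize evasiveness for the generically absolute spectra.
\end{abstract}
\maketitle

\section{Introduction}
A theory can single out an ordinal by having a transitive model of that height and no taller one. Only continuum many ordinals are pinned down in this way, but forcing adds new theories. Over $L$, for instance, we can take any uncountable ordinal, collapse it to have size $\aleph_1$, and code it by a real. A theory which describes the decoding then pins it down. Is this possible over every universe, or can an ordinal be out of reach of all theories for as long as it remains uncountable?

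The analogous problem for $\omega$-models belongs to the classical study of Hanf numbers, \cite{Morley, BarwiseKunen}. There, the orders that a countable theory can pin down are countable, and forcing plays no role. Bilinsky and Hayut, \cite{BH}, took up the problem for transitive models. They introduced the class $S$ of pinned ordinals and its generically absolute relatives $S^*$ and $\Sp^*$, and they called an ordinal \emph{evasive} for one of these classes if no forcing can put it into the class without making it countable. They found ordinals which are evasive for $S^*$ and $\Sp^*$, and asked whether there are any for $S$, \cite[Question 37]{BH}.

Our main result is that this is independent of $\ZFC$, relative to large cardinals. From a model of $\ZF+\DC+\AD_\R$ we construct a model of $\ZFC$ with an uncountable $S$-evasive ordinal (Theorem \ref{thm:main}). Large cardinals work here in both directions. Such an ordinal yields inner models with strong cardinals, and yet a single Woodin cardinal refutes its existence (Theorem \ref{thm:obstructions}).

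We also settle the corresponding problems for the absolute classes, where the arguments are much shorter. We prove \cite[Conjecture 23]{BH}: the statement $\Sp^*=\omega_1$ is equiconsistent with a virtually strong cardinal (Theorem \ref{thm:conjecture}). The statement $S^*=\omega_1$ is equiconsistent with a $\Sigma_2$-reflecting cardinal (Theorem \ref{thm:reflecting}). Every ordinal is $\Sp^*$-evasive if and only if every set has a sharp (Corollary \ref{cor:sharps}), which answers \cite[Question 40]{BH}.

The main step towards Theorem \ref{thm:main} is an absoluteness theorem. Woodin's generic iterations show that, under large cardinals, $\Sigma_1$ statements about $\omega_1$ are decided by countable iterable models, see \cite{Woodin} and the work of L\"ucke, Schindler and Schlicht, \cite{LSS}. The iterates of a countable model stay below the second uniform indiscernible, so this method does not reach larger ordinals. Woodin's $\Sigma^2_1$-absoluteness theorem, \cite{LarsonTower}, does reach ranks in definable prewellorderings, but it uses measurable Woodin cardinals, and our model cannot contain even one Woodin cardinal. In Theorem \ref{thm:transfer} we transfer $\Sigma_1$ statements about such ranks between models that are merely sufficiently correct. We do so by alternating stationary tower ultrapowers with genericity iterations at a cardinal which is Woodin only in a small inner model. The resulting model need not contain a given real, but it contains a real of the same rank.

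Several of the ingredients are well known. The analysis of names for reals modulo a prewellordering goes back to Foreman and Magidor, \cite{FM}, and to Hjorth, \cite{Hjorth}, who combined it with genericity iterations; see also \cite{Schlicht}. The condensation argument in Section \ref{section:closed} and the local iterability argument in Section \ref{section:transfer} follow ideas of Woodin, see \cite{SteelMouseSets, Woodin}.

\section{Definitions}
We keep the conventions of \cite{BH}. A theory is a first order theory in the language $\{\in,A\}$ which contains the axiom $V=L[A]$. Its transitive models have the form $(L_\alpha[A],\in,A)$, and $\alpha$ is the \emph{height} of the model. Forcing means set forcing.

\begin{definition}
An ordinal $\alpha$ belongs to $S$ if some theory has a transitive model of height $\alpha$ and no taller one. It belongs to $S^*$ if, in addition, this theory has no taller transitive model in any generic extension.

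A transitive model $M$ is \emph{maximal} if $\mathrm{id}\colon M\to M$ is the only elementary embedding of $M$ into a transitive model. An ordinal belongs to $\Sp^*$ if it is the height of a model which is maximal in every generic extension.
\end{definition}
Each of the three classes contains all countable ordinals, \cite[Section 2]{BH}.

\begin{definition}
Let $R$ be one of $S,S^*,\Sp^*$. An ordinal $\alpha$ is \emph{$R$-evasive} if in every generic extension, $\alpha$ is countable or $\alpha\notin R$.
\end{definition}
Countable ordinals are evasive for a trivial reason, so only the uncountable ones are of interest.

\begin{definition}
A cardinal $\kappa$ is \emph{virtually strong} if for all $\gamma,\delta>\kappa$ there is a transitive set $M\supseteq V_\delta$ such that $\Col(\omega,V_\gamma)$ adds an elementary $j\colon V_\gamma\to M$ with $\crit j=\kappa$ and $j(\kappa)\geq\delta$. It is \emph{$\Sigma_2$-reflecting} if it is inaccessible and $V_\kappa\prec_{\Sigma_2}V$.
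\end{definition}

The following lemma will be used to put ordinals into $S$.
\begin{lemma}\label{lemma:definable}
Let $\varphi$ be a $\Sigma_1$ formula and let $r$ be a real. If $\alpha<\omega_2$ is the only ordinal satisfying $\varphi(\alpha,\omega_1,r)$, then $\alpha\in S$.
\end{lemma}
\begin{proof}
We may assume that $\alpha=\lambda+n$, where $\lambda$ is an uncountable limit ordinal. Let $T$ say that the ordinals consist of a part $\Lambda$ with no maximum followed by $n$ more ordinals, and that $A$ codes the following objects on $\Lambda$:
\begin{itemize}
\item an initial segment $D$, with surjections from $\omega$ onto its nonzero members,
\item an extensional relation $E$ on $D$ and, for each $\xi\in D$, a map from $\xi$ to $D$ which takes $E$ to $\in$,
\item ordinals $a,b$ and a real $c$ of $(D,E)$ with $(D,E)\models\varphi(a,b,c)$, together with isomorphisms of $b$ with $D$, and of $a$ with $\Lambda$ followed by $n$ points.
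\end{itemize}
Let $T$ also specify, digit by digit, that $c$ represents $r$.

Since $\varphi(\alpha,\omega_1,r)$ holds in a transitive set of size $\aleph_1$, $T$ has a transitive model of height $\alpha$. Consider any transitive model of $T$, of height $\beta$. If $D$ is countable then so is $\beta$. Otherwise $D=\omega_1$, so $E$ is well founded, and its transitive collapse witnesses $\varphi(\beta,\omega_1,r)$. Thus $\beta=\alpha$.
\end{proof}

\section{The strength of trivial spectra}
We begin with the conjecture. The case distinction at the end of its proof is borrowed from Nielsen's analysis of faintly measurable cardinals, \cite[Section 3]{DGN}.

\begin{theorem}\label{thm:conjecture}
The following are equiconsistent over $\ZFC$: there is a virtually strong cardinal; $\Sp^*=\omega_1$; $\Sp^*$ is a set.
\end{theorem}
\begin{proof}
The Levy collapse of a virtually strong cardinal forces $\Sp^*=\omega_1$, \cite[Theorem 22]{BH}. So let us assume that $\Sp^*$ is a set.

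Fix a sufficiently large $n$ and an uncountable cardinal $\lambda\notin\Sp^*$ of cofinality $\omega$ with $L_\lambda\prec_{\Sigma_n}L$. Let $A\subseteq\lambda$ be cofinal of order type $\omega$, so that $L_\lambda[A]=L_\lambda$. In some generic extension there is a non-trivial elementary embedding
\[j\colon(L_\lambda,\in,A)\to(L_\beta,\in,A').\]
By elementarity $A'=j[A]$, and $A'$ is cofinal in $\beta$. If $j$ fixed all ordinals then we would have $\beta=\lambda$, $A'=A$ and $j=\mathrm{id}$. So $j$ has a critical point $\kappa<\lambda$. As $\lambda$ is a cardinal and $\beta\geq\lambda$, the usual arguments show that $\kappa$ is inaccessible in $L$. If $j(\kappa)<\lambda$, then $j(\kappa)$ is inaccessible in $L$ as well.

Let $\mu=\min(j(\kappa),\lambda)$. We claim that $\kappa$ is virtually strong in $L_\mu$. Given $\gamma,\delta\in(\kappa,\mu)$, pick $\theta<\mu$ above both with $V_\theta^L=L_\theta$, and let $u=V_\gamma^L$. Then $M=j(u)$ is a transitive set in $L$ which contains $L_\theta$, and $j\restriction u\colon u\to M$ moves its critical point $\kappa$ above $\theta$. By the absoluteness of embeddings of countable structures, \cite[Section 3]{GS}, $\Col(\omega,u)$ adds such an embedding over any transitive model of $\ZFC^-$ that contains $u$ and $M$. The existence of such an $M$ is therefore a $\Sigma_1$ statement about $u,\kappa,\theta$ which holds in $L$. It reflects to $L_\mu$, proving the claim.

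If $\mu<\lambda$, then $L_\mu$ is a model of $\ZFC$ with a virtually strong cardinal. If $\mu=\lambda$, then $\kappa$ is virtually strong in $L$, by the choice of $\lambda$.
\end{proof}

In \cite[Corollary 30]{BH}, the strength of $S^*=\omega_1$ was placed between a cardinal $\kappa$ which is $\kappa$-inaccessible and ``$\Ord$ is Mahlo''.

\begin{theorem}\label{thm:reflecting}
$S^*=\omega_1$ if and only if $L_{\omega_1}[r]\prec_{\Sigma_2}L[r]$ for every real $r$. In particular, $S^*=\omega_1$ is equiconsistent with a $\Sigma_2$-reflecting cardinal.
\end{theorem}
\begin{proof}
Let $H_T$ be the class of heights of transitive models of $T$ in generic extensions. For countable $\beta$, having a transitive model of height $\beta$ is $\Sigma^1_1$ in $T$ and a code for $\beta$, since well foundedness is witnessed by a ranking into $\beta$. Hence $\beta\in H_T$ if and only if $\Col(\omega,\beta)$ forces that there is such a model over some, or equivalently every, transitive model of $\ZFC^-$ containing $T$ and $\beta$. So $H_T$ is $\Delta_1$ in $T$ over $L[T]$.

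If $T$ witnesses $\alpha\in S^*$, then $\alpha=\max H_T$. Boundedness of $H_T$ is a $\Sigma_2$ statement, so $L_{\omega_1}[T]\prec_{\Sigma_2}L[T]$ gives $\alpha<\omega_1$.

Conversely, suppose that the elementarity fails for $r$. As $L_{\omega_1}[r]\prec_{\Sigma_1}L[r]$, there are a $\Pi_2$ formula $\psi$ and an infinite $\xi<\omega_1$ such that $\psi(\xi,r)$ holds in $L_{\omega_1}[r]$ and fails in $L[r]$. The limit ordinals $\lambda>\xi$ with $L_\lambda[r]\models\psi(\xi,r)$ form a closed and bounded set which contains $\omega_1$. Let $\alpha$ be its maximum. Let $T$ say that there is no largest ordinal, that $A$ codes $r$ and an isomorphism of a fixed well order of $\omega$ of type $\xi$ with an ordinal, and that $\psi$ holds of this ordinal and $r$ in $L[r]$. Then $T$ witnesses $\alpha\in S^*$.

It follows that if $S^*=\omega_1$ then $\omega_1$ is $\Sigma_2$-reflecting in $L$. For the other direction, let $\kappa$ be $\Sigma_2$-reflecting in $L$ and force over $L$ with $\Col(\omega,{<}\kappa)$. For each real $r$ of the extension, $L[r]$ is generic over $L$ for a forcing in $L_\kappa$, and so $L_\kappa[r]\prec_{\Sigma_2}L[r]$.
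\end{proof}

\section{Sharps}
Bilinsky and Hayut used Erd\H{o}s cardinals in order to keep uncountable ordinals out of $\Sp^*$. It turns out that sharps suffice.

\begin{theorem}\label{thm:sharps}
If every set has a sharp, then $S^*=\Sp^*=\omega_1$.
\end{theorem}
\begin{proof}
For $S^*$ this follows from Theorem \ref{thm:reflecting}. Let $M$ be an uncountable transitive model, coded by a set of ordinals $X$. Let $\pi\colon H\to H_\theta$ be elementary, with $H$ countable and transitive and with $M,X,X^\#$ in the range. Let $\pi(\bar M,\bar X)=(M,X)$. The preimage of $X^\#$ is $\bar X^\#$, so $L[\bar X]$ satisfies the same statements about $\bar X$ as $L[X]$ does about $X$.

The map $\pi\restriction\bar M$ is a non-surjective elementary embedding of $\bar M$ into a well founded structure. By the L\"owenheim--Skolem theorem, the existence of such an embedding is a $\Sigma^1_2$ statement about a code for $\bar M$. By Shoenfield's theorem, $\Col(\omega,\bar M)$ forces this statement over $L[\bar X]$. So $\Col(\omega,M)$ forces over $L[X]$, and hence over $V$, that $M$ is not maximal.
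\end{proof}

For the converse we use reshaping. The next fact is due to Schindler, building on work of Jensen and of Shelah and Stanley; see \cite{SchindlerK} and the proof of \cite[Theorem 1.1]{SchindlerBMM}. Its second part will be used in Section \ref{section:evasive}.

\begin{fact}\label{fact:reshaping}
If some set has no sharp, then some $\omega_1$-preserving extension has a real $r$ with $\omega_1^{L[r]}=\omega_1$. If some set belongs to no inner model with a strong cardinal, then the same holds with the core model $K(r)$, below a strong cardinal, in place of $L[r]$.
\end{fact}

\begin{corollary}\label{cor:sharps}
Let $R$ be $S^*$ or $\Sp^*$. The following are equivalent: every set has a sharp; every ordinal is $R$-evasive; some uncountable ordinal is $R$-evasive.
\end{corollary}
\begin{proof}
Closure under sharps is preserved by forcing, so by Theorem \ref{thm:sharps} it makes every ordinal $R$-evasive. If it fails, let $\alpha$ be uncountable and use Fact \ref{fact:reshaping} to arrange that $\omega_1=\omega_1^{L[r]}$. In this situation a proper forcing puts $\alpha$ into $S^*$ and $\Sp^*$, \cite[Lemma 26]{BH}.
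\end{proof}

\section{Closed models}\label{section:closed}
In this section and the next one, {\bf we work in $\ZF+\DC+\AD_\R$}. This theory is consistent relative to a Woodin limit of Woodin cardinals, and indeed to much less, \cite{Sargsyan}. By a theorem of Woodin it implies that every set of reals has a scale, see \cite{LarsonAD}. So every set of reals is the projection $p[Y]$ of a tree $Y$ on $\omega\times\Ord$, and every relation on the reals can be uniformized.

We will also use that every set of reals has the Baire property, that there is no $\omega_1$-sequence of distinct reals, and that $\omega_1$ is measurable. In particular, if $N$ is an inner model of $\ZFC$ then $\omega_1$ is Mahlo in $N$, and $V^N_\alpha$ is countable for $\alpha<\omega_1$. All generic filters are taken in $V$. Reals are members of $\omega^\omega$, and they code tuples of reals and hereditarily countable sets in the usual way.

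\begin{definition}
Let $\B$ be a countable family of subsets of $\HC$. A transitive model $W\subseteq\HC$ of $\ZFC$ is \emph{$\B$-closed} if for every generic extension $W'$ of $W$, including $W$ itself, $B\cap\HC^{W'}\in W'$ for all $B\in\B$, and
\[(\HC^{W'},\in,B\cap\HC^{W'})_{B\in\B}\prec(\HC,\in,B)_{B\in\B}.\]
\end{definition}
Generic extensions of $\B$-closed models are $\B$-closed. If $x$ is a real and $\{x\}\in\B$, then $x$ belongs to every $\B$-closed model.

Let $\preceq$ be a prewellordering of $\R$. We write $|x|$ for the rank of $x$, and $x\sim y$ for $|x|=|y|$. A \emph{class} is an equivalence class of $\sim$. For a transitive model $W$, let $|x|^W$ be the order type of the set of classes strictly below $x$ which meet $W$.

\begin{theorem}\label{thm:rigid}
For every $\B$ and $\preceq$ there is a $\B$-closed model $W$ of $\CH$ such that every $\omega_1^W$-preserving generic extension of $W$ meets the same classes as $W$.
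\end{theorem}

We need some notation for category. Let $\PP$ be a countable partial order. A \emph{name} is a set $\tau\subseteq\PP\times\omega\times\omega$ such that for each $n$, densely many $p$ have $(p,n,m)\in\tau$ for some $m$, and compatible conditions give the same $m$. It determines a real $\tau[G]$ whenever $G$ is sufficiently generic. On $\PP\times\PP$ we write $\tau_0,\tau_1$ for the left and right copies of $\tau$.

For $A\subseteq\R$, write $p\Vdash^*\tau\in A$ if there are countably many dense sets such that $\tau[G]\in A$ for every filter $G\ni p$ which meets them. By the Baire property, densely many conditions force in this sense either $\tau\in A$ or $\tau\notin A$.

\begin{lemma}\label{lemma:stable}
Let $\rho\colon A\to\Ord$ and $p\Vdash^*\tau\in A$. Then densely many $q\leq p$ satisfy $(q,q)\Vdash^*\rho(\tau_0)=\rho(\tau_1)$.
\end{lemma}
\begin{proof}
Suppose that there is no such $q$ below $q_0\leq p$. By symmetry, we can choose $(q_{k+1},r_k)\leq(q_k,q_k)$ which forces $\rho(\tau_0)<\rho(\tau_1)$, for each $k<\omega$. Take filters $G_k\ni r_k$ which are pairwise sufficiently generic. Since $r_{k+1}\leq q_{k+1}$, we get $\rho(\tau[G_{k+1}])<\rho(\tau[G_k])$ for all $k$, which is absurd.
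\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Using uniformization, choose for each formula a function on the reals which acts on codes as a Skolem function for that formula in $(\HC,\in,B)_{B\in\B}$. Let $\langle A_i\mid i<\omega\rangle$ be a list of sets of reals such that:
\begin{itemize}
\item the list contains $\sim$, the set of codes for members of each $B\in\B$, and the set $\{(x,n,m)\mid f(x)(n)=m\}$ for each chosen function $f$,
\item it is closed under complements,
\item each $A_i$ has a scale $\langle\rho_{i,n}\mid n<\omega\rangle$ for which all the relations ``$x,y\in A_i$ and $\rho_{i,n}(x)=\rho_{i,n}(y)$'' are on the list.
\end{itemize}
Let
\[F=\{(\PP,p,\tau,i)\in\HC\mid p\Vdash^*_\PP\tau\in A_i\},\qquad W=L_{\omega_1}[F].\]
As $\omega_1$ is regular, $(W,\in,F)$ satisfies $\ZFC^-$ in the expanded language. It satisfies the power set axiom too, since $\mathcal P(a)\cap W$ is well orderable, hence countable, for each $a\in W$.

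\begin{lemma}\label{lemma:condensation}
Suppose that $\theta<\omega_1$, that $(L_\theta[F],\in,F)\models\ZFC^-$, and that $\pi\colon(H,\in,\bar F)\to(L_\theta[F],\in,F)$ is elementary, with $H$ transitive.
\begin{enumerate}
\item If $(\PP,p,\tau,i)\in\bar F$ and $G\ni p$ is $H$-generic, then $\tau[G]\in A_i$.
\item $H=L_{\bar\theta}[F]$ for some $\bar\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{lemma:stable} and elementarity, for each $n$ there are densely many $q\leq p$ which decide $\tau\restriction n$ and for which $\bar F$ records that $(q,q)\Vdash^*\rho_{i,n}(\tau_0)=\rho_{i,n}(\tau_1)$. These dense sets are in $H$. Choose such conditions $p_n\in G$, forming a decreasing sequence.

Take filters $K_n\subseteq\pi(\PP)$ with $\pi(p_n)\in K_n$, pairwise sufficiently generic, and let $x_n=\pi(\tau)[K_n]$. Then $x_n\in A_i$ and $x_n\restriction n=\tau[G]\restriction n$. For $m>n$, both $K_m$ and $K_n$ contain $\pi(p_n)$, so $\rho_{i,n}(x_m)=\rho_{i,n}(x_n)$. By the definition of a scale, $\tau[G]=\lim x_n\in A_i$.

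(2) Since $H$ is countable, (1) gives $\bar F\subseteq F$. Suppose that $(\PP,p,\tau,i)\in H$ is a quadruple of the right form which is not in $\bar F$. By elementarity, $\bar F$ records that some $q\leq p$ forces $\tau$ into the complement of $A_i$. This is then true, so $(\PP,p,\tau,i)\notin F$. Thus $\bar F=F\cap H$, and $H=L_{\bar\theta}[\bar F]=L_{\bar\theta}[F]$.
\end{proof}

Part (2) gives $\CH$ in $W$, as in $L$. Part (1), for $\pi=\mathrm{id}$, shows that whenever $G\subseteq\PP$ is $W$-generic,
\[A_i\cap W[G]=\{\tau[G]\mid\tau\in W,\ \exists p\in G\ (\PP,p,\tau,i)\in F\}\in W[G].\]
In particular, $W[G]$ is closed under the chosen Skolem functions. So $W$ is $\B$-closed.

Finally, suppose that $G$ preserves $\omega_1^W$, and let $x=\tau[G]$ be a real. By Lemma \ref{lemma:stable}, some $q\in G$ satisfies $(q,q)\Vdash^*\tau_0\sim\tau_1$. Working in $W[G]$, take a countable elementary substructure of a suitable $(L_\theta[F],\in,F,G)$ which contains $\PP,\tau,q$, and collapse it to $(H,\in,\bar F,\bar G)$. Then $\bar G$ is $H$-generic and $x=\bar\tau[\bar G]$.

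We have $H=L_{\bar\theta}[F]$ with $\bar\theta<\omega_1^{W[G]}=\omega_1^W$. So $H$ belongs to $W$ and is countable there, and $W$ contains an $H$-generic filter $K\ni\bar q$. Let $K'\ni\bar q$ be generic over both $H[\bar G]$ and $H[K]$. By Lemma \ref{lemma:condensation}(1),
\[x=\bar\tau[\bar G]\sim\bar\tau[K']\sim\bar\tau[K]\in W.\qedhere\]
\end{proof}

\section{Meeting every class}\label{section:transfer}
This section is devoted to the absoluteness theorem.

\begin{theorem}\label{thm:transfer}
For every prewellordering $\preceq$ of $\R$ there is a finite family $\B_\preceq$, containing $\preceq$, with the following property. Let $W_1,W_2$ be $\B_\preceq$-closed, and suppose that $W_2$ satisfies that there are at most $\aleph_1$ classes. Then for all reals $r,x\in W_1\cap W_2$ and every $\Sigma_1$ formula $\varphi$,
\[W_1\models\varphi(r,|x|^{W_1})\quad\Longrightarrow\quad W_2\models\varphi(r,|x|^{W_2}).\]
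\end{theorem}

Let us say that $f\colon\nu\to\nu$ is a \emph{counterexample at $\nu$} if there is no extender $E\in V_\nu$ whose critical point $\kappa$ is closed under $f$ and whose strength is at least $i_E(f)(\kappa)$. So $\nu$ is Woodin exactly when there is no counterexample at $\nu$. The following standard results will be used.

\begin{fact}[Woodin]\label{fact:woodin}\leavevmode
\begin{enumerate}
\item If $X$ is a set of ordinals, then for a Turing cone of $z$, $\omega_2^{L[X,z]}$ is Woodin in $\HOD_X^{L[X,z]}$, \cite[Theorem 5.40]{KW}.
\item If $\delta$ is Woodin in $N\models\ZFC$ and $G$ is $N$-generic for the countable stationary tower $\mathbb Q_{<\delta}$, then $\delta=\omega_1^{N[G]}$, and the generic ultrapower is well founded and has the same reals as $N[G]$, \cite[Section 2.7]{LarsonTower}.
\end{enumerate}
\end{fact}

\begin{fact}[Martin and Steel, {\cite[Theorems 2.2, 3.12 and 4.3]{MS}}]\label{fact:MS}
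The following hold in $\ZFC$, for a countable plus two iteration tree $\T$ whose last model, if there is one, is allowed to be ill founded.
\begin{enumerate}
\item If $b\neq c$ are cofinal branches of $\T$, then no counterexample at $\delta(\T)$ belongs to the well founded parts of both $M_b$ and $M_c$.
\item Let $\T$ be on a countable $M$, and let $\pi\colon M\to V_\theta$ be elementary. Then either $\T$ has a last model which is realizable, or it has a maximal branch $b$ of limit length for which $M_b$ is realizable. Here a model is realizable if it embeds elementarily into $V_\theta$ by a map whose composition with the iteration map is $\pi$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Let $Y=(Y_0,Y_1)$ be trees that project to $\preceq$ and to its complement. For $v\subseteq\nu<\omega_1$, let
\[C(\nu,v)=\mathcal P(\nu)\cap L[Y,v].\]
This set is countable. Let $Y'$ be a tree that projects to the set of codes for triples $(\nu,v,C(\nu,v))$, and let
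\[Q(\nu,v)={}^\nu\nu\cap L[Y,Y',v].\]
Let $Z=(Z_0,Z_1)$ be trees that project to the set of codes for triples $(\nu,v,Q(\nu,v))$ and to its complement.

An inner model $N$ of $\ZFC$, with distinguished elements $Y^N,Z^N,\delta,w,\eta,q$, is \emph{suitable} if:
\begin{enumerate}
\item[(a)] $\delta<\omega_1$, and the trees in $Y^N,Z^N$ have the same projections in $V$ as the corresponding trees in $Y,Z$.
\item[(b)] In $N$, $\delta$ is Woodin, $w\subseteq\delta$, and $V_\nu=L_\nu[w]$ for all inaccessible $\nu\leq\delta$.
\item[(c)] In $N$, $\eta<\delta$ is a limit of inaccessibles which is Woodin in $L[Y^N,w\cap\eta]$.
\item[(d)] In $N$, for every limit of inaccessibles $\nu\leq\eta$, the set $q(\nu)$ contains a counterexample at $\nu$, and $\Col(\omega,\delta)$ forces that every code for $(\nu,w\cap\nu,q(\nu))$ is in $p[Z_0^N]$.
\end{enumerate}
For a bounded $a\subseteq\omega_1$ and a real $z$, let $N(a,z)=\HOD_X^{L[X,z]}$, where $X$ codes $(Y,Y',Z,a)$.

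\begin{lemma}\label{lemma:existence}
For every $a$ there is a countable set $D(a)$ such that for a cone of $z$, $\R\cap N(a,z)=D(a)$, and $N(a,z)$ is suitable for some choice of distinguished elements with $\delta>\sup a$.
\end{lemma}
\begin{proof}
The model $N(a,z)$ and its canonical well order depend only on the degree of $z$. For each $\xi<\omega_1$, its $\xi$-th real is either constant on a cone or undefined on a cone. As there is no $\omega_1$-sequence of distinct reals, the second case occurs for some $\xi$. This gives $D(a)$.

Let $N=N(a,z)$, where $z$ is so large that $\delta=\omega_2^{L[X,z]}$ is above $\sup a$ and is Woodin in $N$. Put $Y^N=Y$ and $Z^N=Z$, and choose $w\in N$ as in (b). Let $\eta_1\leq\delta$ be the least limit of inaccessibles of $N$ which is Woodin in $K=L[Y,Y',w\cap\eta_1]$.

Inside $K$, take an elementary substructure of a large $H_\theta$, of size less than $\eta_1$, which contains $Y,Y',\eta_1,w\cap\eta_1$ and intersects $\eta_1$ in an ordinal $\eta$. Let $\bar K$ be its collapse, and let $\bar Y'$ and $\bar C$ be the images of $Y'$ and $C(\eta_1,w\cap\eta_1)$. Then $\eta$ is a limit of inaccessibles of $N$ and is Woodin in $\bar K$. By elementarity, a collapse forces over $\bar K$ that the codes for $(\eta,w\cap\eta,\bar C)$ are in $p[\bar Y']$. Since $p[\bar Y']\subseteq p[Y']$, we get $\bar C=C(\eta,w\cap\eta)$. So all the subsets of $\eta$ in $L[Y,w\cap\eta]$ belong to $\bar K$. The two models have the same $V_\eta$, and (c) follows.

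Let $q(\nu)=Q(\nu,w\cap\nu)$ for $\nu\leq\eta$. Then (d) holds by the minimality of $\eta_1$.
\end{proof}

If $N$ is suitable, $j\colon N\to N'$ is elementary, $N'$ is transitive and $j(\delta)<\omega_1$, then $N'$ is suitable. Indeed, each tree embeds into its image, so its projection can only grow. The two images of a complementary pair have disjoint projections in $N'$, and hence in $V$. So no projection changes.

Let $\hat N=V_\lambda^N$, where $\lambda$ is the least inaccessible of $N$ above $\delta$. We regard it as a countable structure with distinguished elements $\delta,w,\eta$. We will iterate $\hat N$, and apply the same extenders and ultrafilters to $N$. If $\hat\jmath$ is the resulting map on $\hat N$ and $j$ the one on $N$, then the iterate of $N$ consists of the points $j(f)(s)$, for $f\in N$ with domain $V_\delta^N$ and $s\in\hat\jmath(V_\delta^N)$. This description makes sense even when the iterate is ill founded. It also shows that $j(\omega_1)=\omega_1$ when the iteration is countable and the iterate is well founded.

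An extender $E\in V_\eta$ is \emph{good} if for some inaccessible $\nu(E)>\crit E$, it has strength $\nu(E)+2$ and $i_E(w)\cap\nu(E)=w\cap\nu(E)$. We only consider iteration trees $\T$ in which each $E_\alpha$ is good in the $\alpha$-th model, the ordinals $\nu(E_\alpha)$ increase, and $E_\alpha$ is applied to the $\beta$-th model for the least $\beta$ with $\crit E_\alpha<\nu(E_\beta)$. These are plus two trees. We allow the last model to be ill founded.

If $\T$ has countable limit length, then $\delta(\T)=\sup\nu(E_\alpha)$, and the images of $w$ converge to a set $w(\T)\subseteq\delta(\T)$. A cofinal branch $b$ is \emph{certified} if $Q(\delta(\T),w(\T))$ is contained in the well founded part of $M_b$. A countable tree is certified if all the branches it chooses at limit stages are certified. We note the following.
\begin{enumerate}
\item[$(*)$] Let $b$ be a cofinal branch such that $M_b$ is well founded, satisfies (b)--(d), and has $p[Z_0^{M_b}]\subseteq p[Z_0]$. Then $b$ is the unique certified branch.
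\end{enumerate}
Indeed, in $M_b$ the ordinal $\delta(\T)$ is a limit of inaccessibles, and it is at most the image of $\eta$. By (d), $q^{M_b}(\delta(\T))=Q(\delta(\T),w(\T))$, and this set contains a counterexample. So $b$ is certified, and by Fact \ref{fact:MS}(1) no other branch is.

An \emph{iteration} of $\hat N$ of length $\gamma<\omega_1$ is a system $\langle\hat N_\xi\mid\xi\leq\gamma\rangle$ with commuting embeddings, starting from $\hat N$ and taking direct limits at limit stages, in which $\hat N_\xi$ is transitive for $\xi<\gamma$, and $\hat N_{\xi+1}$ is one of the following:
\begin{itemize}
\item the last model of a certified tree on $\hat N_\xi$, or
\item a generic ultrapower of $\hat N_\xi$ by its tower $\mathbb Q_{<\delta}$.
\end{itemize}
The trees and the filters are considered part of the iteration.

The point of certification is that it is expressed by a tree in $N$. Let $\gamma<\omega_1$, let $\beta$ be an ordinal, and let $h\subseteq\Col(\omega,\mu)$ be $N$-generic, where $\mu<\omega_1$ is so large that $\hat N$ and $\gamma$ are countable in $N[h]$.
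\begin{enumerate}
\item[$(**)$] The following statements are absolute between $V$ and $N[h]$, where $N[h]$ reads the values of $Q$ from $p[Z_0^N]$.
\begin{itemize}
\item There is a certified tree on $\hat N$ of limit length $\gamma$, together with the value $Q(\delta(\T),w(\T))$, which has no certified cofinal branch.
\item There is a certified tree (or: an iteration) on $\hat N$ of length $\gamma$ which, when applied to $N$, has a last model that is ill founded below the image of $\beta$.
\end{itemize}
\end{enumerate}
To see this, note that a witness consists of a real coding the tree or the iteration, and countably many members of $p[Z_0^N]$ giving the relevant values of $Q$, subject to a $\Pi^1_1$ condition. In the second case we add a sequence of pairs $(f_n,s_n)$, with $f_n\colon V_\delta^N\to\beta$ in $N$, which represents a decreasing sequence. Using $Z_0^N$ and the Shoenfield tree on $\omega_1$, we obtain in $N[h]$ a tree whose branches provide exactly such witnesses. Its ill foundedness is absolute.

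\begin{lemma}\label{lemma:trees}
Let $N$ be suitable and let $\T$ be a certified tree on $\hat N$. When $\T$ is applied to $N$, all its models are well founded. If $\T$ has limit length, then it has a unique certified cofinal branch.
\end{lemma}
\begin{proof}
Call a certified tree \emph{bad} if its last model is ill founded, or it has limit length and no certified cofinal branch. It is enough to show that there is no bad tree on $N$, as uniqueness then follows from $(*)$.

Suppose that there is one. By $(**)$, some $\Col(\omega,\mu)$ forces over $N$ that there is a bad tree, certified according to $Z_0^N$. Working in $N$, take a sufficiently correct $V_\theta$, an elementary $\pi\colon\bar N\to V_\theta$ with $\bar N$ countable and all the relevant objects in the range, and an $\bar N$-generic $\bar h$ for the preimage of the collapse. Then $\bar N[\bar h]$ has a tree $\T$ on $\bar N$ which it believes to be bad. It is indeed bad, since $p[Z_0^{\bar N}]\subseteq p[Z_0]$, and since $\Pi^1_1$ statements and ill foundedness go up from $\bar N[\bar h]$.

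Apply Fact \ref{fact:MS}(2) in $N$. As $\T$ is bad, it has no realizable last model. So it has a maximal branch $b$ with $M_b$ realizable. The realization embeds $Z_0^{M_b}$ into $Z_0^N$, so by $(*)$, $b$ is the unique certified branch of $\T\restriction\sup b$. If $\sup b$ is less than the length of $\T$, then $b$ is the branch chosen by $\T$, contrary to its maximality. So $b$ is a certified cofinal branch of $\T$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:iterations}
Let $N$ be suitable. When an iteration of $\hat N$ is applied to $N$, its last model is well founded, and hence suitable.
\end{lemma}
\begin{proof}
Call $(\gamma,\beta)$ \emph{bad for $N$} if some iteration of length $\gamma$ gives a last model which is ill founded below the image of $\beta$. By $(**)$, this is definable over $N$ from its distinguished elements and $\omega_1^V$, by the same formula for all suitable $N$.

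Suppose that $(\gamma,\beta)$ is the lexicographically least bad pair, as witnessed by models $N_\xi$ and maps $j_{\xi\zeta}$. For $\xi<\gamma$, the model $N_\xi$ is well founded, so it is suitable. By Lemma \ref{lemma:trees} and Fact \ref{fact:woodin}(2), $\gamma$ is a limit ordinal. So there are $\xi<\gamma$ and $\beta'<j_{0\xi}(\beta)$ such that $N_\gamma$ is ill founded below $j_{\xi\gamma}(\beta')$. The tail of the iteration shows that $(\gamma',\beta')$ is bad for $N_\xi$, for some $\gamma'\leq\gamma\leq j_{0\xi}(\gamma)$. But by elementarity, the least bad pair for $N_\xi$ is $(j_{0\xi}(\gamma),j_{0\xi}(\beta))$.
\end{proof}

\begin{lemma}\label{lemma:absorption}
Let $N$ be suitable and let $y$ be a real. There is an iteration of $\hat N$ of length $2$ whose last model meets the class of $y$.
\end{lemma}
\begin{proof}
The good extenders witness that $\eta$ is Woodin in $L[Y^N,w\cap\eta]$. Form Woodin's extender algebra in this model, with the axioms of rank below $\nu(E)$ induced by good extenders $E$, and perform the genericity iteration for $y$, \cite[Section 7.2]{SteelOutline}. Thus, at each step we use a good extender that induces an axiom false of $y$, with least possible $\nu(E)$ and minimal in the Mitchell order among those. At limit stages we use the branch given by Lemma \ref{lemma:trees}. The process stops at a countable stage, by the usual argument, since a tree of length $\omega_1$ would have a cofinal branch by the measurability of $\omega_1$.

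We obtain a suitable model $N'$, with elements $\delta',w',\eta'$, such that $y=\tau[g]$ for a filter $g$ which is generic over $L'=L[Y^{N'},w'\cap\eta']$ for its extender algebra. By Lemma \ref{lemma:stable}, densely many $p$ satisfy $(p,p)\Vdash^*\tau_0\sim\tau_1$. Since $L'$ contains a tree that projects to $\preceq$, this relation coincides with the corresponding forcing relation of $L'$. So there is such a $p$ in $g$.

Let $G$ be $N'$-generic for $\mathbb Q_{<\delta'}$. As $\eta'<\delta'=\omega_1^{N'[G]}$, the model $N'[G]$ contains an $L'$-generic filter $k\ni p$. Comparing both filters with a third one through $p$, generic over $L'[g]$ and over $L'[k]$, we get $\tau[k]\sim y$. By Fact \ref{fact:woodin}(2), $\tau[k]$ belongs to the generic ultrapower.
\end{proof}

We can now finish the proof. Let $\mathcal I\subseteq\HC$ be the set of all iterations of structures $\hat N$, where $N$ is a suitable model of the form $N(a,z)$. Let $\B_\preceq$ consist of $\preceq$, $\mathcal I$ and the graph of $D$. Let $W_1,W_2,r,x,\varphi$ be as in the theorem, with $W_1\models\varphi(r,|x|^{W_1})$.

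Let $a\in W_1$ be a set of ordinals coding a transitive set which contains all the reals of $W_1$ and satisfies $\varphi(r,|x|^{W_1})$. As $W_1$ is $\B_\preceq$-closed, $D(a)$ belongs to every generic extension of $W_1$ in which $a$ is hereditarily countable. Taking two mutually generic ones, we see that $D(a)\in W_1$. So Lemma \ref{lemma:existence} gives a suitable $N=N(a,z)$ with the same reals as $W_1$, and with $a\in\hat N$. In particular,
\[r,x\in\hat N\quad\text{and}\quad\hat N\models\varphi(r,|x|^{\hat N}).\]
As $W_2$ is $\B_\preceq$-closed, there is a structure $\hat N\in\HC^{W_2}$ with these two properties whose trivial iteration is in $\mathcal I$. From now on we use this structure, and a suitable model $N$ from which it arises.

Let $\gamma=\omega_1^{W_2}$, and let $\langle y_\xi\mid\xi<\gamma\rangle\in W_2$ represent all the classes that meet $W_2$. Working in $W_2$, we build an iteration of $\hat N$ of length $\gamma$ whose proper initial segments are in $\mathcal I\cap\HC^{W_2}$. At the $\xi$-th stage we add two steps, so that the last model meets the class of $y_\xi$. This is possible in $V$ by Lemmas \ref{lemma:iterations} and \ref{lemma:absorption}, and so it is possible in $\HC^{W_2}$. At limit stages we take direct limits. They are well founded by Lemma \ref{lemma:iterations}. This includes the last one, since $\gamma$ is countable in $V$.

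The last model $\hat N_\gamma$ belongs to $W_2$ and meets the same classes as $W_2$. So $|x|^{\hat N_\gamma}=|x|^{W_2}$. By suitability, the iteration map sends ${\preceq}\cap\hat N$ to ${\preceq}\cap\hat N_\gamma$, and therefore it sends $|x|^{\hat N}$ to $|x|^{W_2}$. Thus $\varphi(r,|x|^{W_2})$ holds in $\hat N_\gamma$. Being $\Sigma_1$, it holds in $W_2$.
\end{proof}

\section{Evasive ordinals for $S$}\label{section:evasive}
We now combine the last two theorems. The idea is that Theorem \ref{thm:transfer} attaches to each theory at most one ordinal, which does not depend on the choice of a prewellordering or of a closed model. There are not enough theories to account for all the ordinals below $\Theta$, the least nonzero ordinal which is not a surjective image of $\R$.

\begin{theorem}\label{thm:main}
Assume $\ZF+\DC+\AD_\R$. Then there is a transitive model of $\ZFC+\CH$ in which some ordinal between $\omega_1$ and $\omega_2$ is $S$-evasive.
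\end{theorem}
\begin{proof}
We identify theories with reals. Let us say that $W$ \emph{realizes} $(T,\preceq,x)$ if $T,x\in W$, and $W$ contains a transitive model of $T$ of height at least $|x|_\preceq^W$. Say that $T$ \emph{attains} $\beta$ if there are $\preceq$ and $x$ with $|x|_\preceq=\beta$ such that for every countable $\B$, some $\B$-closed model realizes $(T,\preceq,x)$.

\begin{lemma}\label{lemma:attains}
Let $W$ be $\B_\preceq$-closed, with $T,x\in W$.
\begin{enumerate}
\item If $W$ realizes $(T,\preceq,x)$, then $T$ attains $|x|_\preceq$.
\item If $T$ attains some $\beta\geq|x|_\preceq$, and $W$ satisfies that there are at most $\aleph_1$ classes, then $W$ realizes $(T,\preceq,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Having a transitive model of height at least $\kappa$ is a $\Sigma_1$ statement about $T$ and $\kappa$, so Theorem \ref{thm:transfer} applies to it.

(1) Given $\B$, Theorem \ref{thm:rigid} provides a $(\B\cup\B_\preceq)$-closed model of $\CH$ which contains $T$ and $x$. By Theorem \ref{thm:transfer}, it realizes $(T,\preceq,x)$.

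(2) Let $\preceq'$ and $x'$ witness that $T$ attains $\beta$. Let $\B$ consist of the members of $\B_\preceq$, the singleton $\{x\}$, and the relation $\{(u,v)\mid|u|_\preceq=|v|_{\preceq'}\}$. Let $W'$ be a $\B$-closed model that realizes $(T,\preceq',x')$. By elementarity, every ordinal below $|x|_\preceq$ which is the $\preceq$-rank of a real in $W'$ is also the $\preceq'$-rank of a real in $W'$. So $|x|_\preceq^{W'}\leq|x'|_{\preceq'}^{W'}$, and $W'$ realizes $(T,\preceq,x)$. By Theorem \ref{thm:transfer}, so does $W$.
\end{proof}

By Lemma \ref{lemma:attains} and Theorem \ref{thm:rigid}, the ordinals that $T$ attains form an initial segment of $\Theta$. So for each $T$ there is at most one $\alpha$ such that $T$ attains $\alpha$ but not $\alpha+1$. This defines a partial function on the reals, whose range cannot contain $[\omega,\Theta)$. Fix an infinite $\alpha<\Theta$ outside the range. Then every theory which attains $\alpha$ also attains $\alpha+1$.

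Let $\preceq$ be a prewellordering of $\R$ of length $\alpha+2$, and let $x,x^+$ have ranks $\alpha,\alpha+1$. Let $W$ be given by Theorem \ref{thm:rigid}, for $\preceq$ and $\B_\preceq\cup\{\{x\},\{x^+\}\}$. Put $\kappa=|x|^W$. Then $\kappa$ is infinite, $|x^+|^W=\kappa+1$, and $\kappa<\omega_2^W$ by $\CH$.

Let $W[G]$ be a generic extension. If it collapses $\omega_1^W$, then it makes $\kappa$ countable. Otherwise, it meets the same classes as $W$. Hence it satisfies that there are at most $\aleph_1$ classes, and
\[|x|^{W[G]}=\kappa,\qquad|x^+|^{W[G]}=\kappa+1.\]
Suppose that a theory $T\in W[G]$ has a transitive model of height $\kappa$ there. By Lemma \ref{lemma:attains}(1), $T$ attains $\alpha$, and therefore it attains $\alpha+1$. By Lemma \ref{lemma:attains}(2), $W[G]$ contains a transitive model of $T$ of height at least $\kappa+1$. We conclude that $\kappa\notin S^{W[G]}$.

Every condition of a forcing in $W$ belongs to a generic filter, so $\kappa$ is $S$-evasive in $W$. Taking the trivial forcing, we get $\kappa\notin S^W$, and so $\kappa$ is uncountable in $W$.
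\end{proof}

Let us return to $\ZFC$. The next theorem shows that large cardinals are needed for Theorem \ref{thm:main}, and also explains why the model $W$ had to be thin.

\begin{theorem}\label{thm:obstructions}
Suppose that there is an uncountable $S$-evasive ordinal. Then every set belongs to an inner model with a strong cardinal, but there are no Woodin cardinals.
\end{theorem}
\begin{proof}
Let $\alpha$ be uncountable and $S$-evasive. Suppose that some set belongs to no inner model with a strong cardinal. By Fact \ref{fact:reshaping}, we can add a real $r$ with $\omega_1^{K(r)}=\omega_1$, preserving $\omega_1$. Iterability is $\Pi^1_2$ for countable mice at this level. So the stack $K(r)|\omega_1$ is $\Sigma_1$-definable from $\omega_1$ and $r$, here and in all further $\omega_1$-preserving extensions, and it provides a canonical almost disjoint sequence of $\omega_1$ many subsets of $\omega$. Force with $\Col(\omega_1,\alpha)$, and then use almost disjoint coding relative to this sequence to code by a real $s$ a well order of $\omega_1$ of type $\alpha$. Now $\alpha$ is $\Sigma_1$-definable from $\omega_1,r,s$. By Lemma \ref{lemma:definable} it belongs to $S$, a contradiction.

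In particular, every set has a sharp. Suppose that there is a Woodin cardinal. By a theorem of Shelah, see \cite{Woodin}, a semiproper forcing makes the nonstationary ideal on $\omega_1$ saturated, and hence precipitous. Claverie and Schindler, \cite{CS}, showed that if this ideal is precipitous, $\theta$ is a large regular cardinal and $H_\theta^\#$ exists, then a stationary set preserving forcing moves the second uniform indiscernible above $\theta$. So in some $\omega_1$-preserving extension there is a real $r$ with $\alpha<(\omega_1^V)^{+L[r]}$.

Thus $\alpha$ belongs to the $\omega_1$-th iterate of the mouse $r^\#$, and it is the image of an ordinal of some countable iterate. This is a $\Sigma_1$ definition of $\alpha$ from $\omega_1$ and a real. Lemma \ref{lemma:definable} gives a contradiction again.
\end{proof}

\begin{corollary}
If $\ZF+\DC+\AD_\R$ is consistent, then the existence of an uncountable $S$-evasive ordinal is independent of $\ZFC$.
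\end{corollary}

The two bounds on the consistency strength are far apart. We used scales on all sets of reals in order to find $\alpha$ by counting, and a direct description of an evasive ordinal might need less.

\begin{question}
What is the exact consistency strength of an uncountable $S$-evasive ordinal? Does $\AD^{L(\R)}$ suffice, and can $\boldsymbol{\delta}^2_1$ of $L(\R)$ be such an ordinal?
\end{question}

\end{document}
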